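\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Zp}{{\bf Z}_{(p)}}
\newcommand{\PP}{{\bf P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Td}{{\rm Td}}
\newcommand{\ch}{{\mathfrak s}}
\newcommand{\ctd}{{\mathfrak {CT}}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\MU}{{\rm MU}}
\newcommand{\Hom}{{\rm Hom}}
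\newcommand{\uu}{{\bf u}}

\begin{document}

\title[Optimal denominators in Riemann-Roch]{Optimal denominators in the integral Grothendieck-Riemann-Roch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a projective morphism $f: X\to S$ of smooth quasi-projective varieties over a field $k$ of characteristic $0$. Put $d=\dim(X)-\dim(S)$ and $T_f=[T_X]-[f^*T_S]$. For a vector bundle $\F$ on $X$, the codimension $n$ part of the Grothendieck-Riemann-Roch formula ([BS]) reads
\begin{equation}\label{grr}
\frac{1}{n!}\cdot \ch_n(f_*[\F])=f_*\{{\rm ch}(\F)\cdot\Td(T_f)\}_{n+d}
\end{equation}
in $\CH^n(S)\otimes\Q$. Here $\ch_n=n!\cdot{\rm ch}_n$ is the Newton polynomial in the Chern classes. Pappas ([P, Theorem 2.2, Corollary 2.3]) proved that, for $d\geq 0$, the formula holds in $\CH^n(S)$ once it is multiplied by $T_{n+d}$, where
$$
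T_N=\prod_p p^{\left[\frac{N}{p-1}\right]} .
$$
For $d<0$ his multiplier is $T_n$.

The number $T_{n+d}$ is the denominator of the right hand side of (\ref{grr}) when the Chern classes of $T_f$ are treated as independent variables. In fact these classes satisfy relations, which depend on how singular the fibers are. Let us say that $f$ has {\sl type $(d,e)$} if the Zariski tangent spaces of its fibers have dimension at most $e$. Every $f$ has type $(d,e)$ for some $e\geq\max(d,0)$. The smooth morphisms are those of type $(d,d)$, and families of nodal curves have type $(1,2)$.

In this paper we find the best multiplier for all $n$, $d$ and $e$. It is the least common multiple of $n!$ and
\begin{equation}\label{best}
\prod_p p^{\min\left\{\left[\frac{n+d}{p-1}\right],\ e+1+v_p((n+e)!)\right\}} .
\end{equation}
We prove that (\ref{grr}), multiplied by this integer, holds in $\CH^n(S)$ for every morphism of type $(d,e)$. We also prove that no smaller multiplier works, whatever integral polynomial in the Chern classes is put on the right hand side (Theorem \ref{main}).

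For large $e$ this contains the theorem of Pappas. For fixed $d$ and $e$, the gain over $T_{n+d}$ is unbounded at every prime. For example, take a smooth family of curves and $n=2^t-2$ with $t\geq 2$. The power of $2$ in the coefficient of $\ch_n(f_*[\F])$ drops from $2^t$ to $4$. One might expect that any multiplier which clears the denominators, modulo the relations among the $c_i(T_f)$, gives a true identity. This is false. The denominator is given by (\ref{best}) with $e$ in place of $e+1$, and the remaining squarefree factor cannot be removed (Corollary \ref{naive}).

The case $d=e=0$ was known. It is the Riemann-Roch theorem for covering maps of Fulton-MacPherson ([FM, Theorem 23.3]), whose topological form goes back to Roush [R]. Its sharpness follows from the work of Evens-Kahn [EK]; see [P, \S 2.4.1]. For surface bundles, Madsen [Mad] showed that clearing the denominators in (\ref{grr}) for $\F=\Oo_X$ can give a false identity in integral cohomology, and he proved a corrected identity. In another direction, Matsumoto [Mat] obtained an integral formula in positive characteristic, with a multiplier larger than that of [P].

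We now describe the proof. The class $\ch_n(f_*[\F])$ is the value of an additive unstable operation on an algebraic cobordism class ([LM]). A theorem of Vishik [V] lets us transport such operations, and the relations among them, from topology to Chow groups. We first show that, on the cobordism of a finite complex with even cells, $p$ times an additive operation is equivalent to a stable one modulo relations that involve only the Landweber-Novikov operations. This is an algebraic form of Roush's theorem. It rests on Wilson's calculation [W] of the homology of the spaces representing cobordism. A related use of these spaces to study free infinite loop spaces is due to Kashiwabara [K]. Next, the cobordism characteristic classes of a morphism of type $(d,e)$ form a module which, after a shift by $e$, has a filtration whose $e+1$ quotients come from such complexes. Each quotient costs one factor $p$, and the shift accounts for $(n+e)!$. For smooth morphisms the filtration is the complex analogue of the cofiber sequences of [GMTW], and its first step appears in [Mad]. Finally, the examples which show that (\ref{best}) is optimal are families of zero loci of sections of a vector bundle. We detect the error term in their singular cohomology, using the $h$-principle of Aumonier [A].

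As in [P], the characteristic is $0$ throughout. We do not determine the best multiplier in positive characteristic.

\section{Preliminaries}\label{prel}

\subsection{} We write $v_p$ for the $p$-adic valuation and $\tau_p(m)$ for the sum of the digits of $m$ in base $p$, so that $v_p(m!)=(m-\tau_p(m))/(p-1)$. For $N,e,c\geq 0$, set
$$
T_N(e,c)=\prod_p p^{\min\left\{\left[\frac{N}{p-1}\right],\ e+v_p((N+c)!)\right\}} .
$$

\begin{lemma}\label{denom}
The integer $T_N(e,c)$ is the least common denominator of the coefficients of
\begin{equation}\label{series}
\Big\{\exp(z)\cdot\prod_{i=1}^e\frac{x_i}{1-\exp(-x_i)}\cdot\prod_{j=1}^c\frac{1-\exp(-y_j)}{y_j}\Big\}_N .
\end{equation}
\end{lemma}

\begin{proof}
Up to sign, the coefficients are the numbers
$$
\frac{B_{m_1}\cdots B_{m_e}}{m_0!\,m_1!\cdots m_e!\;l_1!\cdots l_c!},\qquad m_i\geq 0,\quad l_j\geq 1,\quad \sum m_i+\sum l_j=N+c,
$$
where the $B_m$ are the Bernoulli numbers. By von Staudt's theorem $v_p(B_m)\geq -1$, with equality when $m$ is a sum of $p-1$ powers of $p$. So the exponent of $p$ in the denominator is at most $e+v_p((N+c)!)$. It is also at most $w=[N/(p-1)]$, by [P, \S 2.2].

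For the converse, put $a=\min(e,w)$ and
$$
t=\max\{\tau_p(N+c),\ N+c-(w-a)(p-1)\}.
$$
Then $\tau_p(N+c)\leq t\leq N+c$ and $t\equiv N+c$ modulo $p-1$. Hence $N+c$ is a sum of exactly $t$ powers of $p$. Also $t\geq c+a(p-1)$. Use one of these powers for each $l_j$, use $p-1$ of them for each of $m_1,\ldots,m_a$, and put the rest in $m_0$. The exponent of $p$ in the denominator of the resulting coefficient is at least
$$
a+\frac{N+c-t}{p-1}=\min\{a+v_p((N+c)!),\,w\}=v_p(T_N(e,c)).\qedhere
$$
\end{proof}

\subsection{} Let $R_{e,c}$ be the image, and $J_{e,c}$ the kernel, of the homomorphism
$$
\Z[c_1,c_2,\ldots]\to\Z[x_1,\ldots,x_e,y_1,\ldots,y_c],\qquad \sum_i c_it^i\mapsto\frac{\prod_i(1+x_it)}{\prod_j(1+y_jt)} .
$$
Denote by $\Lambda_{e,c}$ the ring of integral polynomials that are symmetric in the $x_i$ and in the $y_j$ separately. Put $R_{-1,c}=0$.

The ring $\Z[c_1,c_2,\ldots]$ has the basis of Schur polynomials $\Sigma_\lambda=\det(h_{\lambda_i-i+j})$, where $\sum h_it^i=(\sum(-1)^ic_it^i)^{-1}$. We use two standard facts ([Mac, I.3, Example 23]). If $\lambda_{e+1}>c$, then $\Sigma_\lambda$ maps to $0$. If $\lambda_e\geq c\geq\lambda_{e+1}$, then $\Sigma_\lambda$ maps to $\prod_{i,j}(x_i-y_j)\cdot\Sigma_\alpha(x)\Sigma_\beta(-y)$. Here $\alpha=(\lambda_1-c,\ldots,\lambda_e-c)$, and $\beta$ is conjugate to $(\lambda_{e+1},\lambda_{e+2},\ldots)$.

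\begin{lemma}\label{ring}
a) The ideal $J_{e,c}$ is spanned by the $\Sigma_\lambda$ with $\lambda_{e+1}>c$.

b) Setting $x_e=0$ gives an exact sequence
$$
0\to x_1\cdots x_e\prod_{i,j}(x_i-y_j)\cdot\Lambda_{e,c}\to R_{e,c}\to R_{e-1,c}\to 0 .
$$

c) An element of $R_{e,c}\otimes\Q$ with integral coefficients in the $x_i$, $y_j$ lies in $R_{e,c}$.
\end{lemma}

\begin{proof}
By the second fact, the $\Sigma_\lambda$ with $\lambda_e>c\geq\lambda_{e+1}$ map to a basis of the left hand term in (b). (For $e=0$, read $\lambda_0=\infty$.) By induction on $e$, those with $\lambda_e\leq c$ map to a basis of $R_{e-1,c}$. This gives (a) and (b). Part (c) follows from (b) and Gauss's lemma, again by induction on $e$.
\end{proof}

Let $\Omega^*$ denote algebraic cobordism ([LM]). For Chow groups, the next lemma is contained in the work of Pragacz [Pr].

\begin{lemma}\label{vanish}
Suppose that $f$ has type $(d,e)$ and put $c=e-d$. Then every element of $J_{e,c}$ vanishes on the Chern classes of $T_f$ in $\Omega^*(X)$, and therefore also in $\CH^*(X)$.
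\end{lemma}

\begin{proof}
Let $\lambda_{e+1}>c$. Add the identity of a trivial bundle to $df$. We obtain a map $\E_0\to\E_1$ of bundles of ranks $a$ and $a-d$, with $a$ at least the length of $\lambda$, whose kernel has dimension at most $e$ at every point. The cobordism ring of the flag bundle of $\E_0$ is obtained from $\Z[t_1,\ldots,t_a]$ by extending scalars from the symmetric polynomials to $\Omega^*(X)$. Here the $t_i$ are the Chern roots of $\E_0$. So the Jacobi symmetrizer
$$
\partial(t_1^{\alpha_1}\cdots t_a^{\alpha_a})=\det(t_j^{\alpha_i})/\det(t_j^{a-i})=\det(h_{\alpha_i-a+j}(\E_0))
$$
defines an $\Omega^*(X)$-linear map from this ring to $\Omega^*(X)$.

Put $\chi(t)=\sum_j(-1)^jc_j(\E_1)t^{a-d-j}$. Let $\E'\subset\E_0$ be the tautological subbundle of rank $e+1$. The section of $\Hom(\E',\E_1)$ given by our map has no zeros, so the top Chern class of this bundle vanishes. The formal difference of two variables is a unit times their ordinary difference. Hence $\chi(t_1)\cdots\chi(t_{e+1})=0$.

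Expanding the determinant $\Sigma_\lambda$ by linearity in its rows gives
$$
\Sigma_\lambda(T_f)=\partial(g_1(t_1)\cdots g_a(t_a)),
$$
where $g_i(t)$ is the polynomial part of $t^{\lambda_i-i+d}\chi(t)$. For $i\leq e+1$ we have $\lambda_i-i+d\geq 0$, so $\chi$ divides $g_i$. Thus $\Sigma_\lambda(T_f)=0$.
\end{proof}

\subsection{} From now on we fix integers $n\geq 1$, $d\geq -n$ and $e\geq\max(d,0)$, and we set
$$
N=n+d,\qquad c=e-d .
$$
Nothing is lost by these restrictions: $\CH^0(S)$ is torsion-free, and both sides of (\ref{grr}) vanish integrally when $n+d<0$.

Let $m$ be a multiple of $T_N(e,c)$. By Lemmas \ref{denom} and \ref{ring} (c), $m$ times (\ref{series}) has the form $\sum_jz^jP_j$ with $P_j\in R_{e,c}$. If $f$ has type $(d,e)$, Lemma \ref{vanish} shows that
$$
\ctd^m_N(\F,X/S):=\sum_j\ch_j(\F)\cdot P_j(T_f)
$$
is a well-defined element of $\CH^N(X)$. It is additive in $\F$, and its image in $\CH^N(X)\otimes\Q$ is $m\cdot\{{\rm ch}(\F)\Td(T_f)\}_N$.

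\begin{thm}\label{main}
Let $k$ be a field of characteristic $0$.

a) Let $m$ be a common multiple of $n!$ and $T_N(e+1,c)$. Let $f:X\to S$ be a projective morphism of type $(d,e)$ between smooth quasi-projective varieties over $k$, and let $\F$ be a coherent sheaf on $X$. Then
\begin{equation}\label{RR}
\frac{m}{n!}\cdot\ch_n(f_*[\F])=f_*(\ctd^m_N(\F,X/S))
\end{equation}
in $\CH^n(S)$.

b) Conversely, let $a$ be an integer, and let $P$ be a homogeneous integral polynomial of degree $N$ in the variables $c_i$ and $z$. Suppose that
\begin{equation}\label{anyRR}
a\cdot\ch_n(f_*[\F])=f_*(P(T_f,c_1(\F)))
\end{equation}
holds in $\CH^n(S)$ for all $f$ as in (a) and all line bundles $\F$. Then $T_N(e+1,c)$ divides $a\cdot n!$.
\end{thm}

\begin{cor}\label{naive}
Let $m$ be the least common multiple of $n!$ and $T_N(e,c)$, which is the smallest multiplier for which both sides of (\ref{RR}) are defined. The least positive integer that kills the difference of the two sides, for all $f$ of type $(d,e)$ and all $\F$, is the product of the primes $p$ with
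$$
\tau_p(n+e)\geq c+(e+1)(p-1).
$$
\end{cor}

\begin{proof}
We have
\begin{equation}\label{digits}
\Big[\frac{N}{p-1}\Big]-v_p((n+e)!)=\Big[\frac{\tau_p(n+e)-c}{p-1}\Big].
\end{equation}
So the stated product is $T_N(e+1,c)/T_N(e,c)$. At each prime that divides it, $v_p(T_N(e,c))\geq v_p(n!)$. Now apply both parts of Theorem \ref{main}.
\end{proof}

\begin{Remark}
The integer $T_N(e+1,c)$ divides $T_N$. So we may take $m=T_{n+d}$ if $d\geq 0$, and $m=T_n$ if $d<0$. Multiplying these identities by the Todd class of $S$ recovers [P, Theorem 2.2]. By (\ref{digits}), the exponent of $p$ in $T_N/T_N(e+1,c)$ is
$$
\max\Big\{0,\ \Big[\frac{\tau_p(n+e)-c}{p-1}\Big]-e-1\Big\}.
$$
For fixed $p$, $d$, $e$, it exceeds any given bound for a set of $n$ of density one.
\end{Remark}

\subsection{} We spell out two special cases.

\subsubsection{} For smooth morphisms of relative dimension $d$, the least coefficient of $\ch_n(f_*[\F])$ is
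$$
(n+1)\cdots(n+d)\cdot\prod_pp^{\min\left\{d+1,\ \left[\frac{\tau_p(n+d)}{p-1}\right]\right\}} .
$$
For $d=0$, this is the product of the primes that divide $T_n/n!$, as in [FM].

\subsubsection{} Let $f$ be a smooth family of curves and put $x=c_1(T_f)$. We have $T_3(1,0)=12$ and $T_3(2,0)=24$. Hence the class
$$
6\cdot\ch_2(f_*[\F])-f_*\big(2\,\ch_3(\F)+3\,\ch_2(\F)\,x+\ch_1(\F)\,x^2\big)
$$
in $\CH^2(S)$ is always killed by $2$, and it is not always zero.

\section{Cobordism operations}\label{ops}

In Sections \ref{ops}--\ref{proofa} we fix a prime $p$.

\subsection{} Let $\LL=\Omega^*(k)=\MU^{2*}({\rm pt})$ be the Lazard ring. We recall the following from [LM]. There are ring homomorphisms $\vartheta:\Omega^*\to\CH^*$ and $\varkappa:\Omega^*\to{\rm K}_0$ which commute with pull-backs and projective push-forwards. For a line bundle $\Ll$ they satisfy $\vartheta(c_1(\Ll))=c_1(\Ll)$ and $\varkappa(c_1(\Ll))=1-[\Ll^\vee]$. Also $\varkappa[\PP^1]=1$.

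Put $b(t)=t+b_1t^2+b_2t^3+\cdots$. The total Landweber-Novikov operation $\Psi=\sum_\omega b^\omega\Psi_\omega$ is a ring homomorphism with $\Psi(c_1(\Ll))=b(c_1(\Ll))$. Here $\omega$ runs over partitions, and $\Psi_\omega$ raises the degree by $|\omega|$. For a projective morphism $g$ we have
\begin{equation}\label{LN}
\Psi(g_*v)=g_*\big(\Psi(v)\cdot\Td_b(T_g)\big),
\end{equation}
where $\Td_b$ is the multiplicative characteristic class attached to $t/b(t)$.

We use the same letters for the corresponding operations on complex cobordism. Let $\A=\bigoplus_\omega\LL\cdot\Psi_\omega$, a ring of stable operations on $\MU^{2*}$. A multiplicative operation on cobordism is determined by its value on $c_1(\Ll)$. Therefore
\begin{equation}\label{chern}
{\rm ch}\circ\varkappa=\vartheta\circ\Psi\quad\hbox{when}\quad b(t)=1-\exp(-t).
\end{equation}

\subsection{}\label{wilson} Let $E$ be a product of spectra $\Sigma^{2a}\MU$ which is bounded below and of finite type. Put $H(E)=H_*(\Omega^\infty E;\Zp)$. By Wilson's theorem ([W, \S 3]), this Hopf algebra is free over $\Zp$ and lies in even degrees. Moreover, the homology and the cohomology of the identity component are both polynomial algebras.

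Write $Q_n(E)$ and $P_n(E)$ for the indecomposables and the primitives of $H(E)$ in degree $2n$. A bar denotes reduction modulo $p$. In particular $Q_0(E)=\pi_0(E)\otimes\Zp$, and $Q_n(E)\otimes\Q=H_{2n}(E;\Q)$ for $n\geq 0$. We need three more facts, for which we assume that all $a$ are non-negative.

\smallskip
(i) By the structure theorem for bipolynomial Hopf algebras ([RW]), $H(\Sigma^2E)$ is a tensor product of Hopf algebras of Witt vectors. That is, it has polynomial generators $a_{i,l}$, $l\geq 0$, such that the elements
$$
w_{i,l}=a_{i,0}^{p^l}+p\,a_{i,1}^{p^{l-1}}+\cdots+p^la_{i,l}
$$
form a basis of the primitives. Modulo $p$, the Verschiebung $V$ satisfies $Va_{i,l}=a_{i,l-1}$ and $Va_{i,0}=0$.

\smallskip
(ii) The double homology suspension $\sigma:Q_n(E)\to P_{n+1}(\Sigma^2E)$ is an isomorphism. Indeed, the two bar spectral sequences collapse. The first is an exterior algebra on the suspension of $Q_*(E)$, and the second is a divided power algebra on the double suspension. Also, for fixed $n$ and large $j$, we have $Q_{n+j}(\Sigma^{2j}E)=H_{2n}(E;\Zp)$ by the Freudenthal theorem.

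\smallskip
(iii) Let ${\mathcal D}^r$ be the Dyer-Lashof operation on mod $p$ homology which raises the degree by $2r(p-1)$ ([CLM, I.1]). By the Cartan formula it acts on $\bar Q_*(E)$. It commutes with $\sigma$ and with maps of spectra. On classes of degree $2r$ it is the $p$-th power.

\subsection{}\label{vishik} Let $U^{a,n}=\Hom(Q_n(\Sigma^{2a}\MU),\Zp)$. This is the group of additive operations $\MU^{2a}\to H^{2n}(-;\Zp)$ on spaces. It is torsion-free, and $U^{a,n}\otimes\Q$ has the basis $\vartheta\Psi_\omega$, $|\omega|=n-a$.

We use the following case of a theorem of Vishik.

\begin{thm}\label{Vthm}
{\rm ([V, Theorem 5.1])} Restriction gives a bijection between the additive operations $\Omega^a\to\CH^n\otimes\Zp$ on smooth quasi-projective varieties over $k$ and the families of homomorphisms
$$
\Omega^a((\PP^\infty)^l)\to\CH^n((\PP^\infty)^l)\otimes\Zp,\qquad l\geq 0,
$$
which commute with pull-back along permutations of the factors, partial diagonals, partial Segre embeddings, partial point embeddings and partial projections.
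\end{thm}

The algebraic and the topological theories agree on products of projective spaces. So each $\phi\in U^{a,n}$ defines an additive operation $\phi:\Omega^a\to\CH^n\otimes\Zp$. By uniqueness, this construction is compatible with composition with elements of $\LL$ and with the $\Psi_\omega$. For the same reason it takes $\vartheta$ and $\ch_n\varkappa$ to the algebraic operations of the same names.

\subsection{} For a graded $\A$-module $M$, set
$$
\Phi^n(M)=\Big(\bigoplus_aU^{a,n}\otimes M^a\Big)\Big/\big(\phi\theta\otimes v-\phi\otimes\theta v\ :\ \theta\in\A\big).
$$
Let $\bar\Phi^n(M)$ be its quotient by the elements $\vartheta\otimes v$ with $v\in M^n\otimes\Zp$. Both functors are right exact. The description of $U^{a,n}\otimes\Q$ gives an isomorphism
\begin{equation}\label{symbol}
\Phi^n(M)\otimes\Q\xrightarrow{\ \sim\ }(\Q\otimes_\LL M)^n,\qquad\vartheta\theta\otimes v\mapsto 1\otimes\theta v .
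\end{equation}
Suppose that $\alpha:M\to\Omega^*(S)$ is a graded $\LL$-linear map which commutes with the $\Psi_\omega$. By \S\ref{vishik}, it induces a homomorphism
\begin{equation}\label{eval}
\Phi^n(M)\to\CH^n(S)\otimes\Zp,\qquad\phi\otimes v\mapsto\phi(\alpha(v)).
\end{equation}

\section{Complexes with even cells}\label{even}

This section is devoted to the following statement.

\begin{prop}\label{key}
Let $Y$ be a finite pointed CW complex whose cells have even dimension, and let $M=\widetilde{\MU}{}^{2*}(Y)$. Then $p\cdot\bar\Phi^n(M)=0$ for all $n\geq 1$.
\end{prop}

\subsection{} Choose an $\LL$-basis $(\eta_i)$ of $M$, with $\eta_i$ of degree $d_i\geq 0$. Write $\Psi_\omega\eta_i=\sum_ju_{i\omega j}\eta_j$ with $u_{i\omega j}\in\LL$. Put
$$
E=\prod_i\Sigma^{2d_i}\MU,\qquad E'=\prod_{i,\ \omega\neq\emptyset}\Sigma^{2(d_i+|\omega|)}\MU .
$$
Let $v_i$ be the projections of $E$. Define $\delta:E\to E'$ to have the components $\Psi_\omega v_i-\sum_ju_{i\omega j}v_j$. The $\eta_i$ give a map $\Sigma^\infty Y\to E$ whose composite with $\delta$ is zero. If we replace $Y$ by $\Sigma^2Y$, all these data are suspended twice.

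The group $H^*(E;\Z)$ has the basis $\vartheta\Psi_\omega v_i$. Modulo the image of $\delta^*$ it is generated by the $\vartheta v_i$, and these map to a basis of $\tilde H^*(Y;\Z)$. So the cokernel of $\delta^*$ is $\tilde H^*(Y;\Z)$. It follows that
\begin{equation}\label{stable}
0\to\tilde H_*(Y)\to H_*(E)\xrightarrow{\ \delta\ }H_*(E')
\end{equation}
is exact with any coefficients.

Let $D_*(Y)\subset\bar Q_*(E)$ be the smallest subspace which contains the image of $\tilde H_*(Y;\Z/p)$ and is stable under the operations ${\mathcal D}^r$.

\begin{lemma}\label{modp}
The kernel of $\delta:\bar Q_*(E)\to\bar Q_*(E')$ is $D_*(Y)$. Consequently, each element of $\bar Q_*(\Sigma^2E)$ that is killed by $\delta$ is the image of an element of $\bar P_*(\Sigma^2E)$ that is killed by $\delta$.
\end{lemma}

\begin{proof}
By \S\ref{wilson} (iii), $\delta$ kills $D_*(Y)$, and $\sigma$ maps $D_*(Y)$ onto $D_*(\Sigma^2Y)$. So the second assertion follows from the first one for $\Sigma^2Y$.

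We prove the first assertion for $\Sigma^{2j}Y$ in degree $\nu+j$, for all $j\geq 0$. We use increasing induction on $\nu$ and, for fixed $\nu$, decreasing induction on $j$. The groups vanish for $\nu<0$. For large $j$, the assertion follows from (\ref{stable}).

For the inductive step, rename $\Sigma^{2j}Y$ as $Y$, and let $\xi\in\bar Q_n(E)$ satisfy $\delta\xi=0$. By induction on $j$, the image of $\sigma\xi$ in $\bar Q_{n+1}(\Sigma^2E)$ lies in $D_*(\Sigma^2Y)$. After subtracting an element of $D_*(Y)$ from $\xi$, we may assume that this image is zero. By \S\ref{wilson} (i), $\sigma\xi$ is then a combination of the $a_{i,0}^{p^l}$ with $l\geq 1$. So either $\xi=0$, or
$$
\sigma\xi=(\sigma\xi')^p,\qquad\xi'\in\bar Q_{n'}(E),\qquad p(n'+1)=n+1 .
$$
The ring $H(\Sigma^2E')/p$ is reduced and $\sigma$ is injective, so $\delta\xi'=0$. Since $n'<n$, induction on $\nu$ gives $\xi'\in D_*(Y)$. Finally $\sigma({\mathcal D}^{n'+1}\xi')=(\sigma\xi')^p$. Hence $\xi={\mathcal D}^{n'+1}\xi'$ lies in $D_*(Y)$.
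\end{proof}

\begin{lemma}\label{integral}
If $\xi\in Q_n(E)\otimes\Q$ and $\delta\xi\in Q_n(E')$, then $p\xi\in Q_n(E)+\tilde H_{2n}(Y;\Q)$.
\end{lemma}

\begin{proof}
For $(\Sigma^{2j}Y,n+j)$ with $j$ large, this follows from (\ref{stable}) with coefficients in $\Q/\Zp$. So we may assume the lemma for $(\Sigma^2Y,n+1)$.

Put $Q=Q_{n+1}(\Sigma^2E)$. Use $\sigma$ to identify $Q_n(E)$ with $P=P_{n+1}(\Sigma^2E)$, and regard $P$ as a sublattice of $Q$. Then the $a_{i,l}$ of degree $2n+2$ form a basis of $Q$, and the corresponding $p^la_{i,l}$ form a basis of $P$. The same description applies to the lattices $P'\subset Q'$ attached to $E'$. Let
$$
\Xi=\{\xi\in Q\otimes\Q\ :\ \delta\xi\in P'\}.
$$
This group contains $P$ and $\tilde H_{2n}(Y;\Q)$. By our assumption, it suffices to show that $\Xi\cap p^{-1}Q\subset p^{-1}P$. Since $p^jQ\subset P$ for large $j$, this follows from the inclusions
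\begin{equation}\label{step}
\Xi\cap p^{j-1}Q\ \subset\ p^{-1}P+(\Xi\cap p^jQ),\qquad j\geq 0 .
\end{equation}

To prove (\ref{step}), let $\xi=p^{j-1}\zeta$ lie in $\Xi$, with $\zeta\in Q$. We have $p^{j-1}\delta\zeta\in P'$. So the coefficient in $\delta\zeta$ of each generator with second index $l\geq j$ is divisible by $p$. This means that $V^j\delta\bar\zeta=0$, and therefore $\delta V^j\bar\zeta=0$. By Lemma \ref{modp}, there is a mod $p$ primitive $\pi=\sum\lambda_{i,l}\bar w_{i,l}$, with $\lambda_{i,l}\in\Z$, such that
$$
\delta\pi=0,\qquad\sum_i\lambda_{i,0}\,\bar a_{i,0}=V^j\bar\zeta .
$$
The element $\pi_1=\sum\lambda_{i,l}w_{i,l+j}$ of $P$ reduces to $\pi^{p^j}$ modulo $p$. Hence $\delta\pi_1\in pP'$, that is, $\pi_1/p\in\Xi$. As an element of $Q$, it is $\pi_1=p^j\zeta_1$, where $\zeta_1=\sum\lambda_{i,l}\,p^la_{i,l+j}$. Thus $V^j\bar\zeta_1=V^j\bar\zeta$. So $\zeta-\zeta_1$ is, modulo $pQ$, a combination of the $a_{i,l}$ with $l<j$. We conclude that
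$$
\xi-\pi_1/p=p^{j-1}(\zeta-\zeta_1)\in p^jQ+P .
$$
The left hand side lies in $\Xi$, and $P\subset\Xi$. This proves (\ref{step}).
\end{proof}

\subsection{} We can now prove Proposition \ref{key}. The map
$$
\Hom(Q_n(E),\Zp)=\bigoplus_iU^{d_i,n}\to\bar\Phi^n(M),\qquad(\phi_i)\mapsto\sum_i\phi_i\otimes\eta_i,
$$
is surjective. It kills the functionals $\vartheta v_i$ with $d_i=n$. By the definition of $\delta$, it also kills $\phi'\circ\delta$ for every $\phi'\in\Hom(Q_n(E'),\Zp)$.

Let $\phi\in\Hom(Q_n(E),\Zp)$. After subtracting a combination of the $\vartheta v_i$, we may assume that $\phi$ vanishes on $\tilde H_{2n}(Y;\Q)$. By Lemma \ref{integral}, $p\phi(\xi)\in\Zp$ whenever $\delta\xi\in Q_n(E')$. In particular, $\phi$ vanishes on the kernel of $\delta$ in $Q_n(E)\otimes\Q$. So $p\phi$ factors through a $\Zp$-valued functional on
$$
Q_n(E')\cap\delta(Q_n(E)\otimes\Q).
$$
This lattice is a direct summand of $Q_n(E')$. Hence $p\phi=\phi'\circ\delta$ for some $\phi'$, and $p\phi$ maps to zero in $\bar\Phi^n(M)$.\qed

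\section{Proof of the identity}\label{proofa}

Here we prove Theorem \ref{main} (a). By additivity we may assume that $\F$ is a vector bundle. It is enough to prove (\ref{RR}) in $\CH^n(S)\otimes\Zp$ for each prime $p$. In this group, (\ref{RR}) makes sense as soon as $n!$ and $T_N(e,c)$ divide $m$ in $\Zp$, and both sides are linear in $m$.

\subsection{} Fix integers $j\geq 0$ and $D\geq\max(N,\dim X)$. Let $\uu$ be a symbol of degree $j-d$. For $0\leq i\leq e$, let $M_i$ be the quotient of $(\LL\otimes R_{i,c}[z])\cdot\uu$ by the terms of degree greater than $D$ in the variables $x$, $y$, $z$. Let $\Psi$ act on $M_i$ multiplicatively, by its usual action on $\LL$, by $t\mapsto b(t)$ on each variable, and by
$$
\Psi(\uu)=\uu\cdot\prod_{s=1}^i\frac{x_s}{b(x_s)}\cdot\prod_{t=1}^c\frac{b(y_t)}{y_t} .
$$
These formulas describe the action on the cobordism of a Thom spectrum over $(\C\PP^\infty)^{i+c+1}$. They preserve $M_i$, because $\Psi$ takes characteristic classes of a virtual bundle to characteristic classes of the same virtual bundle. So $M_i$ is an $\A$-module. Put
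$$
v_0=(1-[\PP^1]\cdot z)\,\uu\in M_e^{j-d}.
$$

\begin{lemma}\label{reduce}
If an integer $a$ kills the class of $\ch_{n+j}\varkappa\otimes v_0$ in $\bar\Phi^{n+j}(M_e)$, then (\ref{RR}) holds in $\CH^n(S)\otimes\Zp$ for $m=a\cdot(n+j)!$.
\end{lemma}

\begin{proof}
Let $g:X\to S\times\PP^j$ have the components $f$ and a constant map to a rational point. Then $T_g$ and $T_f$ have the same Chern classes. Define an $\LL$-linear map $\alpha:M_e\to\Omega^*(S\times\PP^j)$ by
$$
\alpha(P\,z^l\,\uu)=g_*\big(P(T_f)\cdot\ch_l(\F^\vee)\big),\qquad P\in R_{e,c} .
$$
Here the Chern classes are taken in cobordism, and $\ch_0$ is the rank. This is well defined by Lemma \ref{vanish}. It preserves degrees, and it commutes with $\Psi$ by (\ref{LN}) and the splitting principle.

We have $\varkappa(c_1(\F^\vee))={\rm rank}(\F)-[\F]$. Therefore $\varkappa\alpha(v_0)=g_*[\F]$, which is the exterior product of $f_*[\F]$ and the class of a point. The product formula for Newton polynomials gives
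\begin{equation}\label{loop}
\ch_{n+j}\varkappa(\alpha(v_0))=\frac{(n+j)!}{n!}\cdot\ch_n(f_*[\F])\times[{\rm pt}].
\end{equation}

By hypothesis, $a\cdot\ch_{n+j}\varkappa\otimes v_0=\vartheta\otimes v$ in $\Phi^{n+j}(M_e)$ for some $v$. Apply (\ref{symbol}) and (\ref{chern}). We find that the image of $v$ in the torsion-free group $\Zp\otimes_\LL M_e$ is
$$
m\cdot\{\exp(-z)\cdot\Td\}_N\cdot\uu .
$$
The class $\vartheta\alpha(v)$ depends only on this image, so it equals $g_*(\ctd^m_N(\F,X/S))$. By (\ref{eval}), it also equals $a$ times (\ref{loop}). Pushing forward to $S$ gives (\ref{RR}).
\end{proof}

\subsection{} First take $j=0$, and let $m_1$ be the least common multiple of $n!$ and $T_N$. For $b(t)=1-\exp(-t)$ and $|\omega|=N$, the number $T_N\cdot b^\omega$ is an integer, by [P, Lemma 2.1]. So (\ref{chern}) shows that $(m_1/n!)\,\ch_n\varkappa=\vartheta\theta$ in $U^{-d,n}$ for some $\theta\in\A$. By Lemma \ref{reduce}, (\ref{RR}) holds for $m=m_1$. For $d\geq 0$ this is the result of [P].

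\subsection{} Now take $j=e$, so that $\uu$ has degree $c$. Setting $x_i=0$ gives surjections of $\A$-modules
$$
M_e\to M_{e-1}\to\cdots\to M_0\to M_{-1}=0 .
$$
By Lemma \ref{ring} (b), the kernel of $M_i\to M_{i-1}$ is the truncation of
$$
(\LL\otimes\Lambda_{i,c}[z])\cdot\prod_{s,t}(x_s-y_t)\cdot\uu',\qquad\uu'=x_1\cdots x_i\,\uu .
$$
The element $\uu'$ has degree $i+c$, and $\Psi(\uu')=\uu'\cdot\prod_tb(y_t)/y_t$.

Let $K$ and $C$ be the universal bundles of ranks $i$ and $c$ over $BU(i)\times BU(c)\times BU(1)$. Then $\uu'$ has the same degree and the same transformation law as the Thom class of $\C^i\oplus C$. The product $\prod(x_s-y_t)$ is a symmetric unit times the Euler class of $\Hom(C,K)$, and it is not a zero divisor before truncation. Hence the kernel is isomorphic, as an $\A$-module, to $\widetilde{\MU}{}^{2*}(Y_i)$. Here $Y_i$ is the $2(D+c)$-skeleton of the Thom space of the vector bundle
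$$
\C^i\oplus C\oplus\Hom(C,K).
$$
This is a finite complex with even cells.

Proposition \ref{key} and the right exactness of $\bar\Phi^{n+e}$ now show that $p^{e+1}$ kills $\bar\Phi^{n+e}(M_e)$. By Lemma \ref{reduce}, (\ref{RR}) holds in $\CH^n(S)\otimes\Zp$ for $m_2=p^{e+1}(n+e)!$.

Any common multiple of $n!$ and $T_N(e+1,c)$ is divisible in $\Zp$ by $m_1$ or by $m_2$. This proves Theorem \ref{main} (a).\qed

\section{Optimality}\label{opt}

It remains to prove Theorem \ref{main} (b). Suppose that $T_N(e+1,c)$ does not divide $a\cdot n!$. Put
$$
\Delta=a\cdot n!\cdot\{\exp(z)\cdot\Td\}_N-P\ \in\ \Q[z,c_1,c_2,\ldots].
$$
By Lemma \ref{denom}, the image $\bar\Delta$ of $\Delta$ in $\Q[x_1,\ldots,x_{e+1},y_1,\ldots,y_c,z]$ has a coefficient that is not an integer. We will construct a morphism of type $(d,e)$ and a line bundle for which (\ref{anyRR}) fails. All the varieties below are defined over $\Q$. Topological statements refer to their complex points, and $\dim$ denotes complex dimension.

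\subsection{}\label{data} Take $l\geq\max(n,N)$, and set
$$
W=(\PP^l)^{e+1}\times(\PP^l)^c\times\PP^l,\qquad B=(\PP^{l-1})^{e+1}\times(\PP^{l+1})^c\times\PP^l .
$$
Both contain $B'=(\PP^{l-1})^{e+1}\times(\PP^l)^c\times\PP^l$. On either variety, we call the hyperplane classes $x_i$, $y_j$, $z$. Let $K$ and $C$ be the sums of line bundles on $W$ with Chern roots $x_1,\ldots,x_{e+1}$ and $y_1,\ldots,y_c$ respectively.

There is an additive map $u:H^*(W;\Z)\to H^{*-2d-2}(B;\Z)$ such that
\begin{equation}\label{u}
u(x_1\cdots x_{e+1}\cdot\mu)=y_1\cdots y_c\cdot\mu\ \hbox{ for all monomials $\mu$},\qquad u(\bar\Delta)\notin H^{2n-2}(B;\Z).
\end{equation}
Indeed, the first condition defines $u$ on the monomials divisible by $x_1\cdots x_{e+1}$. It sends distinct nonzero monomials to distinct nonzero monomials. If one of these has a non-integral coefficient in $\bar\Delta$, let $u$ vanish on all other monomials. If not, choose another monomial with a non-integral coefficient, send it to $z^{n-1}$, and let $u$ vanish on the remaining ones.

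Put $Z=W\times W\times\PP^{l'}$ with $l'>\dim B+2|d|+N+2$, and put $j_0=\dim Z-d$. Consider the smooth, non-holomorphic embedding
$$
\iota:W\to Z,\qquad\iota(w)=(w,\bar w,{\rm pt}).
$$
The pull-back under $\iota$ of the ample bundle $\Oo_Z(1)=\Oo(1,\ldots,1)$ is topologically trivial.

Choose line bundles $\Ll_1,\ldots,\Ll_t$ on $Z$ whose Chern characters span $H^*(Z;\Q)$, and an integer $\rho>\dim B+\dim Z+|d|$. The topological K-group of $W$ is spanned by globally generated line bundles. So each of its elements is, modulo trivial bundles, the class of an algebraic vector bundle. Hence there is a bundle $\Gg$ on $Z$, pulled back from the first factor, such that
$$
\iota^*\Big([T_Z]-[\Gg]-\rho\sum_i[\Ll_i]\Big)=[K]-[C]
$$
modulo trivial bundles.

Set $r={\rm rank}(\Gg)+t\rho$ and $Y=Z\times\PP^{r-j_0}$, so that $\dim Y=r+d$. Let $G$ be a product of $t$ Grassmannians of $\rho$-planes, large enough to classify bundles of rank $\rho$ on $S^2\times B$. Denote their tautological bundles by $V_i$. For an integer $\nu$, define bundles of rank $r$ on $G\times Z$ and on $G\times Y$ by
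$$
\E=\Big(\Gg\oplus\bigoplus_i\Ll_i\otimes V_i\Big)\otimes\Oo_Z(\nu),\qquad\V=\E\otimes\Oo_{\PP^{r-j_0}}(\nu).
$$
Let $\V_0$ be the bundle on $Y$ obtained by restricting $\V$ to a point of $G$. We fix $\nu>0$ so large that $\V_0$ is $(4n+2)$-jet ample. Let $\F$ be the pull-back to $Y$ of the line bundle with class $z$ on the first factor $W$.

Regard $W$ as a submanifold of $Y$ by means of $\iota\times{\rm pt}$. The ranks of our bundles exceed $\dim W$, so stably isomorphic ones are isomorphic over $W$. Thus, on a closed tubular neighborhood $\N$ of $W$, we have
\begin{equation}\label{iso}
\V_0\oplus K\simeq T_Y\oplus C\oplus\C .
\end{equation}

\subsection{} We write $\pi$ for any projection with fiber $Y$. Let $\bar S$ be the total space of the vector bundle $\pi_*\V$ over $G$, and let $\bar X\subset\bar S\times Y$ be the zero scheme of the universal section. Since $\V_0$ is globally generated, $\bar X$ is a vector bundle over $G\times Y$. So $\bar f:\bar X\to\bar S$ is a projective morphism of smooth varieties, of relative dimension $d$, with $T_{\bar f}=[T_Y]-[\V]$.

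Let $S\subset\bar S$ be the open set of sections whose zero scheme has tangent spaces of dimension at most $e$. The restriction $f:X\to S$ of $\bar f$ has type $(d,e)$.

Let $\epsilon$ be the difference of the two sides of (\ref{anyRR}) for $\bar f$ and $\F$. It lies in the torsion-free group $\CH^n(\bar S)=H^{2n}(G;\Z)$. By (\ref{grr}),
\begin{equation}\label{eps}
\epsilon=\pi_*\big(c_r(\V)\cdot\Delta([T_Y]-[\V],c_1(\F))\big).
\end{equation}
We must show that $\epsilon$ does not vanish on $S$.

Let $T$ be a finite complex, and let ${\mathcal W}$ be a complex vector bundle of rank $r$ on $T\times Y$. A {\sl formal solution} for ${\mathcal W}$ is a pair $(s,A)$, where $s$ is a continuous section of ${\mathcal W}$ and $A:T_Y\to{\mathcal W}$ is a continuous linear map, such that $\dim\ker A\leq e$ at every zero of $s$.

\begin{lemma}\label{hprinc}
Suppose there is a continuous map $\gamma:T\to G$ such that $\gamma^*\V$ has a formal solution and $\gamma^*\epsilon\neq 0$ in $H^{2n}(T;\Z)$. Then $\epsilon$ is nonzero in $\CH^n(S)$, over any field of characteristic $0$.
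\end{lemma}

\begin{proof}
Let $J^1\V_0$ be the bundle of $1$-jets. We apply [A, Theorem 1.1], which gives the following. Suppose that ${\mathfrak T}\subset J^1\V_0$ is a closed subvariety of codimension at least $\dim Y+1$, and that $\V_0$ is $h$-jet ample. Consider the jet map from the space of holomorphic sections of $\V_0$ whose jet avoids ${\mathfrak T}$ to the space of continuous sections of $J^1\V_0-{\mathfrak T}$. Then this map is an isomorphism on integral homology in degrees less than $(h-1)/2$.

Take for ${\mathfrak T}$ the set of jets with value zero whose derivative has a kernel of dimension greater than $e$. Its codimension is $r+(e+1)(c+1)\geq r+d+1$. So the jet map is an isomorphism on homology in degrees at most $2n$. It is equivariant for the action of $({\rm GL}_\rho)^t$ on $\V_0$. Therefore it induces a map $S\to S^{\rm top}$ of the associated fiber bundles over $G$. By the Serre spectral sequence, $H^{2n}(S^{\rm top};\Z)\to H^{2n}(S;\Z)$ is injective.

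After a continuous splitting of the jet sequence, a formal solution gives a lift of $\gamma$ to $S^{\rm top}$. Hence $\epsilon$ is nonzero in $H^{2n}(S^{\rm top};\Z)$, and so also in $H^{2n}(S;\Z)$. If $\epsilon$ vanished in $\CH^n(S)$ over $k$, it would vanish over a finitely generated subfield of $k$. Such a field embeds in $\C$, and the cycle class map would give a contradiction.
\end{proof}

\subsection{} We construct $\gamma$ by clutching. Let ${\mathcal W}$ be a complex vector bundle on a finite complex $T$, and let $T'$ be a subcomplex. Denote by $\Gamma({\mathcal W};T,T')$ the fundamental group of the group of automorphisms of ${\mathcal W}$ that are the identity over $T'$. It is a finitely generated abelian group. An element $g$ defines a bundle ${\mathcal W}_g$ on $S^2\times T$, with
$$
c_j({\mathcal W}_g)=c_j({\mathcal W})+\varsigma\times\dot c_j(g),\qquad\dot c_j(g)\in H^{2j-2}(T,T';\Z).
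$$
Here $\varsigma$ generates $H^2(S^2;\Z)$. A unitary group is rationally a product of Eilenberg-MacLane spaces. Therefore
\begin{equation}\label{gauge}
(\dot c_j):\Gamma({\mathcal W};T,T')\otimes\Q\xrightarrow{\ \sim\ }\bigoplus_{1\leq j\leq{\rm rank}({\mathcal W})}H^{2j-2}(T,T';\Q).
\end{equation}

Choose a smooth section $s_0$ of $\V_0$ which is transverse to zero and has no zeros on $W$. After shrinking $\N$, it has no zeros on $\N$. Its zero set $X_0$ has real dimension $2d$, and is empty if $d<0$. The non-surjective linear maps $T_Y\to\V_0$ have real codimension $2d+2$. So there is a map $A_0:T_Y\to\V_0$ which is surjective along $X_0$. We may take $A_0$ to be supported in an open tubular neighborhood $\N_0$ of $X_0$ that is disjoint from $\N$.

Let ${\mathcal S}$ be the space of formal solutions for $\V_0$ over $B\times Y$, with base point $(s_0,A_0)$. Put $\Gamma=\Gamma(\V_0;B\times Y,\emptyset)$, and write $\V_g$ for the bundle attached to $g\in\Gamma$. The action of automorphisms on the base point gives a homomorphism
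$$
o:\Gamma\to\pi_1({\mathcal S}).
$$
For $q\geq 1$, let $L_q$ be a three-dimensional lens space of order $q$ with an open ball removed. It is homotopy equivalent to a circle with a $2$-cell attached by a map of degree $q$. Collapsing the circle gives a map $L_q\to S^2$.

We say that $g\in\Gamma$ is {\sl $q$-solvable} if $o(g)$ is a $q$-th power. By the cell structure, this holds exactly when the pull-back of $\V_g$ to $L_q\times B\times Y$ has a formal solution that equals $(s_0,A_0)$ over the base point. If $g$ is $q$-solvable, then $q'g$ is $q'q$-solvable.

By Poincar\'e duality, there is a class $U\in H^{2r-2}(B\times\N,B\times\partial\N;\Z)$ with $\pi_*(U\cdot\mu)=u(\mu)$ for all $\mu\in H^*(W;\Z)$. The first condition in (\ref{u}) says that
\begin{equation}\label{diag}
U\cdot c_{e+1}(K)=[B'],
\end{equation}
where $B'$ is embedded diagonally in $B\times W\subset B\times\N$. We also write $U$ for the image of this class in $H^{2r-2}(B\times Y;\Z)$.

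\begin{lemma}\label{local}
There are $q\geq 1$ and a $q$-solvable $g_1\in\Gamma$ with $\dot c_r(g_1)=qU$ and $\dot c_j(g_1)=0$ for $j<r$.
\end{lemma}

\begin{proof}
By (\ref{gauge}), there is an element $g_1\in\Gamma(\V_0;B\times\N,B\times\partial\N)$ with these Chern classes, for some $q$. We may replace $(q,g_1)$ by a common multiple.

Consider the space of nowhere vanishing sections of $\V_0\oplus K$ over $B\times\N$ that equal $(s_0,0)$ on the boundary. Let $\Pi$ be its fundamental group, based at $(s_0,0)$. The spheres involved have dimension $2(r+e)+1$. Since $r>\dim B+d$, we are in the stable range, and $\Pi$ is abelian. The higher homotopy groups of an odd sphere are finite. So the primary obstruction
$$
\Pi\to H^{2(r+e)}(B\times\N,B\times\partial\N;\Z)
$$
has finite kernel.

The sphere bundle of $\V_0\oplus K$ is the fiberwise one-point compactification of the real orthogonal complement of $(s_0,0)$. By (\ref{iso}), this complement is isomorphic to $T_Y\oplus C\oplus\R$. On $B'$, that is the normal bundle of $\{1/2\}\times B'$ in $[0,1]\times B\times\N$. The Pontryagin-Thom collapse therefore gives an element $w\in\Pi$ with primary obstruction $\pm[B']$.

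On the other hand, the loop $(g_1\cdot s_0,0)$ has primary obstruction $\pm\dot c_r(g_1)\cdot c_{e+1}(K)$. By (\ref{diag}), this is $\pm q[B']$. After passing to a multiple of $(q,g_1)$, we may assume that the class of this loop is $\pm qw$. Hence $\V_{g_1}\oplus K$ has a nowhere vanishing section $(s,s')$ over $L_q\times B\times\N$, which equals $(s_0,0)$ over $\partial\N$ and over the base point of $L_q$.

We may assume that $s$ is transverse to zero. Its zero set $X_1$ is then a compact manifold with boundary, of real dimension $2(\dim B+d)+3$. By the choice of $l'$, this is less than the real codimension of $W$ in $Y$. So the inclusion of $X_1$ is homotopic to a map into $L_q\times B\times\partial\N$. It follows that $\V_{g_1}\simeq\V_0$ on $X_1$.

On $X_1$, the section $s'$ splits $K$ as $K'\oplus\C$, with $K'$ of rank $e$. The ranks are large enough to cancel $\C$ in (\ref{iso}). We obtain an isomorphism $T_Y\oplus C\simeq\V_{g_1}\oplus K'$ on $X_1$. Let $A$ be the composite
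$$
T_Y\hookrightarrow T_Y\oplus C\simeq\V_{g_1}\oplus K'\to\V_{g_1} .
$$
Its kernel embeds in $K'$, so it has dimension at most $e$. Extend $A$ continuously to $L_q\times B\times\N$, so that it vanishes over $\partial\N$ and over the base point. Then extend $(s,A)$ by $(s_0,A_0)$ outside $\N$. This is the required formal solution.
\end{proof}

\begin{lemma}\label{global}
There are $q\geq 1$, a $q$-solvable $g\in\Gamma$ and a map $\gamma:S^2\times B\to G$ such that $\gamma^*\V\simeq\V_g$, $\dot c_r(g)=qU$, and $\dot c_j(g)=0$ for $j<j_0$.
\end{lemma}

\begin{proof}
An element of $\Gamma(\C^\rho;B,\emptyset)^t$ gives $t$ bundles of rank $\rho$ on $S^2\times B$, and hence a map $\gamma$ to $G$. Through the action of $({\rm GL}_\rho)^t$ on $\V_0$, it also gives an element $g\in\Gamma$ with $\gamma^*\V\simeq\V_g$.

We have $\rho>\dim B$, and the ${\rm ch}(\Ll_i)$ span $H^*(Z;\Q)$. By (\ref{gauge}), the coefficient of $\varsigma$ in ${\rm ch}(\gamma^*\E)$ can therefore be any element of $H^*(B\times Z;\Q)$, up to a positive multiple. By Newton's identities, the same is true for the coefficient of $\varsigma$ in the total Chern class of $\gamma^*\E$.

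Let $\zeta=c_1(\Oo_{\PP^{r-j_0}}(\nu))$, and write
$$
U=\sum_{j=j_0}^rU_j\,\zeta^{r-j},\qquad U_j\in H^{2j-2}(B\times Z;\Q).
$$
Choose $\gamma$ so that the coefficient of $\varsigma$ in $c_j(\gamma^*\E)$ is $qU_j$ for $j\geq j_0$ and $0$ for $j<j_0$. Since $c_r(\V)=\sum_jc_j(\E)\zeta^{r-j}$, the element $g$ has the stated Chern classes. After passing to multiples, we may assume that $q$ is the same as in Lemma \ref{local}.

It remains to compare $o(g)$ with $o(g_1)$. Put $g_2=g-g_1$. Then $\dot c_r(g_2)=0$, and $\dot c_j(g_2)=0$ for $j<j_0$. Since $j_0-1>\dim B+d$, every $\dot c_j(g_2)$ restricts to zero on $B\times X_0$. Over $Y-\N_0$, write $\V_0=\C s_0\oplus\V'$. By (\ref{gauge}), a multiple of $g_2$ comes from
$$
\Gamma(\V';B\times(Y-\N_0),B\times\partial\N_0)
$$
by extension by the identity. Such automorphisms fix both $s_0$ and $A_0$. So, after passing to multiples once more, we have $o(g)=o(g_1)$. Thus $g$ is $q$-solvable.
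\end{proof}

\subsection{} We can now finish the proof. Take $q$, $g$ and $\gamma$ as in Lemma \ref{global}. Since $j_0>N$, the polynomial $\Delta$ has the same value on $[T_Y]-[\V_g]$ as on $[T_Y]-[\V_0]$. By (\ref{iso}), this value restricts to $\bar\Delta$ on $W$. Also $c_r(\V_g)=c_r(\V_0)+\varsigma\times qU$. The term $c_r(\V_0)$ contributes nothing to (\ref{eps}), because its contribution is a class of positive degree pulled back from a point. We find
$$
\gamma^*\epsilon=\varsigma\times q\,u(\bar\Delta)\quad\hbox{in}\quad H^{2n}(S^2\times B;\Z).
$$
The pull-back of this class to $L_q\times B$ is the reduction of $q\,u(\bar\Delta)$ in
$$
H^2(L_q;\Z)\otimes H^{2n-2}(B;\Z)=H^{2n-2}(B;\Z)/q .
$$
It is nonzero, because $u(\bar\Delta)$ is not integral. Since $g$ is $q$-solvable, Lemma \ref{hprinc} applies with $T=L_q\times B$. So (\ref{anyRR}) fails for $f:X\to S$ and $\F$. This proves Theorem \ref{main} (b).\qed

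\begin{thebibliography}{GMTW}

\bibitem[A]{A} A. Aumonier, {\sl An $h$-principle for complements of discriminants.} Geom. Topol. 29 (2025); arXiv:2112.00326.

\bibitem[BS]{BS} A. Borel and J.-P. Serre, {\sl Le th\'eor\`eme de Riemann-Roch.} Bull. Soc. Math. France 86 (1958), 97--136.

\bibitem[CLM]{CLM} F. Cohen, T. Lada and J. P. May, {\sl The homology of iterated loop spaces.} Lecture Notes in Math. 533, Springer, 1976.

\bibitem[EK]{EK} L. Evens and D. S. Kahn, {\sl An integral Riemann-Roch formula for induced representations of finite groups.} Trans. Amer. Math. Soc. 245 (1978), 331--347.

\bibitem[FM]{FM} W. Fulton and R. MacPherson, {\sl Characteristic classes of direct image bundles for covering maps.} Ann. of Math. 125 (1987), 1--92.

\bibitem[GMTW]{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, {\sl The homotopy type of the cobordism category.} Acta Math. 202 (2009), 195--239.

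\bibitem[K]{K} T. Kashiwabara, {\sl On Brown-Peterson cohomology of $QX$.} Ann. of Math. 153 (2001), 297--328.

\bibitem[LM]{LM} M. Levine and F. Morel, {\sl Algebraic cobordism.} Springer Monographs in Mathematics, Springer, 2007.

\bibitem[Mac]{Mac} I. G. Macdonald, {\sl Symmetric functions and Hall polynomials.} Second edition, Oxford University Press, 1995.

\bibitem[Mad]{Mad} I. Madsen, {\sl An integral Riemann-Roch theorem for surface bundles.} Adv. Math. 225 (2010); arXiv:0901.4240.

\bibitem[Mat]{Mat} K. Matsumoto, {\sl Derived invariants and motives, Part I, Integral Grothendieck Riemann-Roch and non-commutative motives.} arXiv:2206.04825.

\bibitem[P]{P} G. Pappas, {\sl Integral Grothendieck-Riemann-Roch theorem.} Invent. Math. 170 (2007), 455--481; arXiv:math/0703305.

\bibitem[Pr]{Pr} P. Pragacz, {\sl Enumerative geometry of degeneracy loci.} Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 413--454.

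\bibitem[R]{R} F. W. Roush, {\sl Transfer in generalized cohomology theories.} Ph.D. thesis, Princeton University.

\bibitem[RW]{RW} D. C. Ravenel and W. S. Wilson, {\sl Bipolynomial Hopf algebras.} J. Pure Appl. Algebra 4 (1974), 41--45.

\bibitem[V]{V} A. Vishik, {\sl Stable and unstable operations in algebraic cobordism.} Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 561--630; arXiv:1209.5793.

\bibitem[W]{W} W. S. Wilson, {\sl The $\Omega$-spectrum for Brown-Peterson cohomology. Part I.} Comment. Math. Helv. 48 (1973), 45--55.

\end{thebibliography}

\end{document}
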